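\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CN}{\mathcal{CN}}

\begin{document}
\title{Short Proofs of the Diversity-Multiplexing Tradeoff\\
and the Capacity Scaling Law\\ of the Two-Way Relay Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vaze and Heath stated that compress and forward relaying attains the cut-set
diversity-multiplexing tradeoff of the full-duplex multiple antenna two-way relay
channel, in both directions at once. We give an elementary proof. The relay rounds
what it receives and maps its entire rounded past to a random symbol, and each
terminal decodes by least squares. One union bound, over the first time at which a
candidate past differs from the true one, bounds the error probability for every
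channel realization and every block length. No typical sequences, Wyner--Ziv coding
or block Markov structure are needed. We also show that the original version of the
strategy, in which both terminals must recover the relay's description, does not
attain the tradeoff. A short proof of the $\frac M2\log K+O(1)$ capacity scaling law
for $K$ half-duplex relays is included.
\end{abstract}

\section{Introduction}

In a two-way relay channel, terminals $T_1$ and $T_2$ exchange messages through one
or more relays \cite{RW}. Each terminal knows its own signal, so one may hope that
the two directions share the relays at almost no cost. Vaze and Heath \cite{VH}
express this in two theorems. The first says that with $K$ half-duplex relays and
$M$ antennas per terminal, each direction has capacity $\frac M2\log K+O(1)$. The
second says that with one full-duplex relay and a direct link, compress and forward
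(CF) gives each direction its cut-set diversity-multiplexing (DM) tradeoff, whatever
the rate in the other direction. We take the second as the main theorem, and we prove
both. The beamforming algorithm and the conditional half-duplex tradeoff result of
\cite{VH} are not treated here.

The tradeoff proof in \cite{VH} follows the one-way analysis of Yuksel and Erkip
\cite{YE}. It starts from the CF coding theorem \cite{CE} and tunes the quantizer to
the channel. G\"und\"uz, Goldsmith and Poor \cite{GGP} treat the case without a
direct link, using a fixed quantizer and joint typicality decoding. With a direct
link, the shortest route we know goes through noisy network coding \cite{NNC}, a
generalization of the quantize-map-and-forward strategy of Avestimehr, Diggavi and
Tse \cite{ADT}. These strategies come within a constant of the cut-set bound, and a
constant gap determines the tradeoff, as observed in \cite{PAT}. The work then lies
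in the coding theorems. That of \cite{NNC} uses covering and joint typicality lemmas,
repetition of the message over many long blocks, and a passage from finite to
Gaussian alphabets. That of \cite{ADT} uses typicality and the cuts of a
time-expanded network. For a tradeoff, one code must also serve all channel
realizations.

We replace these coding theorems by one direct estimate, Lemma~\ref{lem:err}. Our
relay works symbol by symbol and remembers its whole quantized past. A wrong guess of
that past therefore predicts the relay's signal exactly up to some time $\tau$, and
is independent of it afterwards. Before $\tau$ the guess is tested across the
broadcast cut, and after $\tau$ across the multiple access cut. Each test is a
Gaussian integral, and there are only $n$ values of $\tau$ in a block of length $n$.
The only outside result used, beyond textbook inequalities, is the point-to-point
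outage exponent of Zheng and Tse \cite{ZT}.

The ingredients are known. Quantizing at the noise level, mapping at random, and
classifying wrong messages by cuts come from \cite{ADT}, which builds on
\cite{ACLY}. Decoding without recovering the relay's description appears in
\cite{ADT,GGP,NNC}. Summing over the time at which paths diverge is the classical way
to analyze tree and trellis codes \cite{Vit}, and taking a fractional power of a
union bound is due to Gallager \cite{Gal}. Our contribution is to combine them into
a short finite-length argument.

For the scaling law we keep the strategy of \cite{VH} and its use of the law of large
numbers, both of which extend \cite{DH,BNOP}. The proof becomes shorter because we
treat the two directions as a single one-way link, and because one cut-set lemma
gives the converse of both theorems.

The tradeoff theorem of \cite{VH} needs two corrections. First, its products
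$(p-r)(q-r)$ are valid at integer $r$ and must be interpolated linearly, as in
\cite{ZT}. Second, the particular CF decoder used there does not attain the bound, as
we show in Section~\ref{sec:dmt}. We prove the theorem for all antenna numbers and
all multiplexing gains, with a CF relay that needs no channel state information (CSI).

{\it Notation:} Logarithms are to base $2$. We write $^*$ for the conjugate transpose
and $\|\cdot\|$ for the Euclidean or Frobenius norm. The matrices $[A\ B]$ and
$[A;B]$ are formed by placing $A$ and $B$ side by side and one above the other. The
string $(u_1,\dots,u_t)$ is $u^t$. The relation $g(P)\doteq P^{-d}$ means
$\log g(P)/\log P\to-d$ as $P\to\infty$.

{\it Organization:} Section~\ref{sec:sys} sets up the two models.
Sections~\ref{sec:dcm} and~\ref{sec:ub} prove the scaling law.
Section~\ref{sec:dmt} proves the tradeoff, and uses only Lemma~\ref{lem:cut} from
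those two sections. Section~\ref{sec:conc} concludes.

\section{System and Channel Model}\label{sec:sys}

\subsection{System Model}

A code has $n$ channel uses, during which the channel is constant. Terminal $T_1$
sends one of $\lceil2^{nR_{12}}\rceil$ equally likely messages, and $T_2$
independently sends one of $\lceil2^{nR_{21}}\rceil$. For a given channel
realization, $\varepsilon_{12}$ and $\varepsilon_{21}$ denote the two error
probabilities. The terminals know the channel when they decode. Power constraints
hold for each realization, on average over the channel uses in which the node
transmits.

Our upper bounds allow every node to know the channel and to use all its past
received signals. Our strategies use neither CSI nor feedback in the terminals'
encoders.

\subsection{Channel and Signal Model}

All channel matrices are independent with i.i.d.\ $\CN(0,1)$ entries. All noise
entries are i.i.d.\ $\CN(0,1)$.

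{\bf Many half-duplex relays.} Each terminal has $M$ antennas and power $P$. There
are $K$ relays, with $N$ antennas each and total power $P_R$, and there is no direct
link. The terminals transmit for a fraction $\alpha$ of the time, and the relays for
the rest. Relay $k$ receives $r_k$ and sends $t_k$, where
\begin{equation}\label{eq:many}
r_k=U_k\begin{bmatrix}x_1\\x_2\end{bmatrix}+n_k,\qquad
\begin{bmatrix}y_2\\y_1\end{bmatrix}=\sum_{k=1}^KD_kt_k+z .
\end{equation}
Here $U_k=[H_k\ G_k^r]\in\C^{N\times2M}$ holds the channels from $T_1$ and $T_2$ to
relay $k$, and $D_k=[G_k;H_k^r]\in\C^{2M\times N}$ holds those from relay $k$ to
$T_2$ and $T_1$. The relays are the first $K$ of an infinite i.i.d.\ sequence. A rate
pair is achievable for a realization if $\varepsilon_{12}$ and $\varepsilon_{21}$ can
be made to vanish as $n\to\infty$.

{\bf One full-duplex relay.} The terminals and the relay have $m_1$, $m_2$ and $m_r$
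antennas, and power $P$ each. At each time,
\begin{equation}\label{eq:one}
\begin{aligned}
y_r&=Hx_1+G^rx_2+n_r,\\
y_2&=H_{12}x_1+Gx_r+n_2,\\
y_1&=H_{12}^rx_2+H^rx_r+n_1 .
\end{aligned}
\end{equation}

\section{Lower Bound from Dual Channel Matching}\label{sec:dcm}

In the dual channel matching strategy of \cite{VH}, $\alpha=\frac12$ and relay $k$
multiplies $r_k$ by a multiple of $W_k=G_k^*H_k^*+H_k^{r*}G_k^{r*}$. Observe that
$W_k=D_k^*U_k^*$. This is the ordinary matched filter for the one-way link
\eqref{eq:many} with $2M$ antennas at each end.

\begin{lemma}\label{lem:dcm}
There is a constant $c_1$ such that, with probability one, for all large $K$, dual
channel matching achieves $R_{12}=R_{21}=\frac M2\log K-c_1$.
\end{lemma}

\begin{IEEEproof}
Let $t_k=\sqrt{\beta/K}\,W_kr_k$. The total relay power is at most
$\frac\beta K\sum_k\|W_k\|^2(2P\|U_k\|^2+1)$. By the strong law of large numbers,
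this tends to $\beta$ times a finite constant. Fix $\beta>0$ so that the limit is
below $P_R$. By \eqref{eq:many} and the strong law,
\[
\begin{bmatrix}y_2\\y_1\end{bmatrix}
=\sqrt{\beta K}\,A_K\begin{bmatrix}x_1\\x_2\end{bmatrix}+\tilde z,\qquad
A_K=\frac1K\sum_{k=1}^KD_kD_k^*\,U_k^*U_k\ \longrightarrow\ N^2I_{2M}.
\]
The noise $\tilde z$ is Gaussian with covariance at most
$(1+\frac\beta K\sum_k\|D_kW_k\|^2)I$. By the strong law again, this is eventually at
most $\sigma^2I$ for a constant $\sigma$.

After subtracting its own signal, each terminal sees an $M\times M$ Gaussian channel
whose matrix is $\sqrt{\beta K}$ times a diagonal block of $A_K$. The singular values
of both blocks eventually exceed $\frac12$. Inputs of covariance $\frac PMI$
therefore achieve, in both directions, every rate below
$\frac M2\log\bigl(1+\frac{\beta PK}{4M\sigma^2}\bigr)$ \cite{Tel}.
\end{IEEEproof}

\section{Upper Bound and the Capacity Scaling Law}\label{sec:ub}

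The following form of the standard cut-set bound \cite{CT} applies to both models.

\begin{lemma}\label{lem:cut}
Fix the channel and a set $\Omega$ of nodes that contains $T_1$ but not $T_2$.
Suppose that in $n_0$ of the $n$ channel uses, the nodes of $\Omega$ reach the other
nodes through a matrix $F$ with total average power at most $Q$. Suppose that they do
not reach them in the remaining uses. Then
\[
(1-\varepsilon_{12})\,nR_{12}\le1+n_0\log\det(I+QFF^*).
\]
\end{lemma}

\begin{IEEEproof}
Let $w_1,w_2$ be the messages. Give $w_2$ to the nodes outside $\Omega$ and let them
pool their observations. They can then compute their own inputs and subtract them.
This leaves $v_t=F_ts_t+z_t$, where $s_t$ is the input of $\Omega$, $F_t\in\{F,0\}$,
and the noise $z_t$ is independent of the messages, the past and $s_t$. By Fano's
inequality and the Gaussian maximum entropy bound,
\[
(1-\varepsilon_{12})nR_{12}-1\le I(w_1;v^n\mid w_2)
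\le\sum_t\bigl[h(v_t)-h(z_t)\bigr]
\le\sum_t\log\det\bigl(I+F_t\,\E[s_ts_t^*]\,F_t^*\bigr).
\]
The average of $\E[s_ts_t^*]$ over the $n_0$ active uses is at most $QI$. Concavity
of $\log\det$ completes the proof.
\end{IEEEproof}

\begin{thm}\label{thm:scale}
There are constants $c_1,c_2$, depending only on $M,N,P,P_R$, such that the following
holds with probability one for all large $K$. Dual channel matching achieves
$\frac M2\log K-c_1$ in both directions at once. No strategy, for any $\alpha$,
achieves more than $\frac M2\log K+c_2$ in either direction.
\end{thm}

\begin{IEEEproof}
The first claim is Lemma~\ref{lem:dcm}. For the second, apply Lemma~\ref{lem:cut}
twice. For $\Omega=\{T_1\}$ we have $F=[H_1;\dots;H_K]$, $n_0=\alpha n$ and $Q=P$.
When $\Omega$ consists of all nodes but $T_2$, we have $F=[G_1\ \cdots\ G_K]$,
$n_0=(1-\alpha)n$ and $Q=P_R$. In both cases $F$ has rank at most $M$, and
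$\|F\|^2/K\to MN$. Hence, for large $K$,
\[
\log\det(I+QFF^*)\le M\log(1+Q\|F\|^2)\le M\log K+2c_2 .
\]
One of $\alpha$ and $1-\alpha$ is at most $\frac12$, which bounds $R_{12}$. The bound
on $R_{21}$ is symmetric.
\end{IEEEproof}

\section{Diversity-Multiplexing Tradeoff with a Full-Duplex Relay}\label{sec:dmt}

We turn to the model \eqref{eq:one}. A family of codes indexed by $P$ has
multiplexing gains $r_{12},r_{21}$ if $R_{ij}/\log P\to r_{ij}$. We take the rates to
be at least $3$ bits, a convention that matters only at multiplexing gain zero. Let
$P_{e,ij}$ be the average of $\varepsilon_{ij}$ over the fading. The family has
diversity gains $d_{ij}$ if $P_{e,ij}\doteq P^{-d_{ij}}$.

Let $d_{p,q}(r)$ be the piecewise linear function through the points
$(k,(p-k)(q-k))$ for $k=0,\dots,\min\{p,q\}$, extended by zero. Define
\begin{align*}
d_{12}^\star(r)&=\min\{d_{m_1,\,m_r+m_2}(r),\ d_{m_1+m_r,\,m_2}(r)\},\\
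d_{21}^\star(r)&=\min\{d_{m_2,\,m_r+m_1}(r),\ d_{m_2+m_r,\,m_1}(r)\}.
\end{align*}
By symmetry we analyze only the direction from $T_1$ to $T_2$. The matrices of its
broadcast and multiple access cuts, and the value of the weaker cut, are
\[
F_1=[H_{12};H],\qquad F_2=[H_{12}\ G],\qquad
L=\min_{j=1,2}\det(I+2PF_jF_j^*).
\]

We use the point-to-point result of Zheng and Tse \cite[Theorem 4]{ZT}: if $F$ is
$p\times q$ with i.i.d.\ $\CN(0,1)$ entries and $s>0$, then
$\Pr\{\log\det(I+\rho FF^*)\le s\log\rho\}\doteq\rho^{-d_{p,q}(s)}$ as
$\rho\to\infty$. It gives
\begin{equation}\label{eq:out}
\Pr\{\log L\le\ell\}\doteq P^{-d^\star_{12}(r)}
\qquad\text{whenever }\ell=\ell(P)\ge1\text{ and }\ell/\log P\to r.
\end{equation}
Indeed, this event is a union of two point-to-point outage events, which are monotone
in $\ell$, and $d_{p,q}$ is continuous. For the lower bound at $r=0$, note that the
event occurs if all $pq$ entries of one $F_j$ have squared modulus at most
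$\delta/P$, for a small constant $\delta$. This has probability $\doteq P^{-pq}$.

\subsection{Upper Bound}

\begin{lemma}\label{lem:conv}
Every family of codes has $d_{12}\le d^\star_{12}(r_{12})$ and
$d_{21}\le d^\star_{21}(r_{21})$.
\end{lemma}

\begin{IEEEproof}
Lemma~\ref{lem:cut}, with $\Omega=\{T_1\}$ and with $\Omega=\{T_1,\text{relay}\}$,
gives $(1-\varepsilon_{12})R_{12}\le1+\log L$. So $\varepsilon_{12}\ge1/R_{12}$
whenever $\log L\le R_{12}-2$. Now use \eqref{eq:out} and $R_{12}=O(\log P)$.
\end{IEEEproof}

\subsection{Compress and Forward Strategy}

A \emph{random symbol} of a node with $m$ antennas is a uniform point of the ball of
radius $\sqrt P$ in $\C^m$. All the random symbols below are independent, and every
choice of them meets the power constraints. Let $\Lambda=\mathbb Z[i]^{m_r}$ be the
lattice of vectors with integer real and imaginary parts.

{\bf Terminals.} Each message $w$ of $T_1$ is assigned $n$ random symbols
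$x_{1,1}(w),\dots,x_{1,n}(w)$, and likewise for $T_2$.

{\bf Relay.} Each string $u$ over $\Lambda$ of length less than $n$, including the
empty string, is assigned a random relay symbol $f(u)$. At time $t$ the relay sends
$x_{r,t}=f(\hat y^{t-1})$, and rounds $y_{r,t}$ to a nearest point
$\hat y_t\in\Lambda$.

{\bf Decoder.} Terminal $T_2$ knows its own symbols $x_{2,t}$. It finds a message
$w'$ and a string $u\in\Lambda^n$ that minimize
$\Delta(w',u)=\sum_{t=1}^n\Delta_t$, where
\begin{equation}\label{eq:metric}
\Delta_t=\bigl\|y_{2,t}-H_{12}x_{1,t}(w')-Gf(u^{t-1})\bigr\|^2
+\bigl\|u_t-Hx_{1,t}(w')-G^rx_{2,t}\bigr\|^2,
\end{equation}
and it outputs $w'$. The minimum exists because $\Delta\to\infty$ as
$\|u\|\to\infty$. Terminal $T_1$ decodes in the same way.

\begin{lemma}\label{lem:err}
There is a constant $c\ge1$, depending only on $m_1,m_2,m_r$, such that for every
channel realization and all $P$, $n$, $R_{12}$, $R_{21}$, the average of
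$\varepsilon_{12}$ over the random code is at most
\[
\bigl(c^n\,2^{nR_{12}}\,L^{1-n}\bigr)^{1/4}.
\]
\end{lemma}

\begin{IEEEproof}
We need two estimates, each valid for every vector $b$:
\begin{equation}\label{eq:two}
\text{(a)}\quad\E\,e^{-\|b-F_js\|^2}\le\frac\kappa L,\qquad\qquad
\text{(b)}\quad\sum_{a\in\Lambda}e^{-\|a-b\|^2}\le9^{m_r}.
\end{equation}
In (a), $s$ is a random symbol of $T_1$ if $j=1$, and an independent pair of random
symbols of $T_1$ and the relay if $j=2$. The constant $\kappa\ge1$ depends only on
the antenna numbers.

To prove (a), note that the density of a random symbol in $\C^m$ is at most
$2^mm!\sqrt e$ times that of $\CN(0,2PI)$. So, at the cost of a factor $\kappa$, we
may take $s\sim\CN(0,2PI)$. If $F_j$ has $p$ rows, the expectation is then $\pi^p$
times the density of $\CN(0,I+2PF_jF_j^*)$ at $b$, which is at most $1/L$. For (b),
the sum factors over $2m_r$ real coordinates, and each factor is at most
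$2\sum_{k\ge0}e^{-k^2}<3$.

Let $w$ be the message of $T_1$. Condition on both messages, on the signals
transmitted by all three nodes, and on the noise. Write $\E'$ for the conditional
expectation. This fixes $y_2^n$, $\hat y^n$ and $\Delta^0=\Delta(w,\hat y^n)$. By
\eqref{eq:one}, $\hat y^n$ does not depend on $f$, so the conditioning reveals $f$
only on the prefixes of $\hat y^n$. The other values of $f$, and the codewords of the
messages $w'\ne w$, remain independent random symbols. We bound the conditional mean
of
\[
S=\sum_{w'\ne w}\ \sum_{u\in\Lambda^n}e^{-\Delta(w',u)} .
\]

Fix $w'\ne w$. Group the strings $u$ by the first time $\tau$ at which
$u_\tau\ne\hat y_\tau$, putting $\tau=n$ if $u=\hat y^n$. Then $f(u^{t-1})$ is the
transmitted symbol $x_{r,t}$ for $t\le\tau$, and an unrevealed random symbol for
$t>\tau$. For each $u$, the terms $\Delta_1,\dots,\Delta_n$ involve different random
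symbols, so they are conditionally independent. Within a group, the law of $\Delta_t$
depends on $u$ only through $u_t$. The contribution of a group to $\E'S$ is therefore
a product of $n$ factors. The $t$-th factor is $\E'e^{-\Delta_t}$, summed over the
values of $u_t$ that the group allows.

\begin{itemize}
\item If $t<\tau$, then $u_t=\hat y_t$ and $\Delta_t=\|b-F_1x_{1,t}(w')\|^2$, with
the fixed vector $b=[y_{2,t}-Gx_{r,t};\ \hat y_t-G^rx_{2,t}]$. By (a), the factor is
at most $\kappa/L$.
\item If $t=\tau$, drop the first term of \eqref{eq:metric} and sum over $u_t$. By
(b), the factor is at most $9^{m_r}$.
\item If $t>\tau$, sum over $u_t$ inside the expectation, using (b) on the second
term of \eqref{eq:metric}. The first term is $\|y_{2,t}-F_2s\|^2$ with
$s=[x_{1,t}(w');f(u^{t-1})]$. By (a), the factor is at most $9^{m_r}\kappa/L$.
\end{itemize}

Every time except $\tau$ contributes a factor $1/L$. There are $n\le2^n$ groups and
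at most $2^{nR_{12}}$ wrong messages, so
\begin{equation}\label{eq:S}
\E'S\le(2\cdot9^{m_r}\kappa)^n\,2^{nR_{12}}\,L^{1-n}.
\end{equation}

An error requires $\Delta(w',u)\le\Delta^0$ for some $w'\ne w$ and some $u$, and then
$e^{\Delta^0}S\ge1$. By Markov's inequality, its conditional probability is at most
\begin{equation}\label{eq:markov}
\min\{1,\ e^{\Delta^0}\E'S\}\le e^{\Delta^0/4}\,(\E'S)^{1/4}.
\end{equation}
Each rounding error has squared norm at most $m_r/2$, so
$\Delta^0\le\sum_t(\|n_{2,t}\|^2+2\|n_{r,t}\|^2+m_r)$. Since
$\E e^{\lambda|z|^2}=1/(1-\lambda)$ for $z\sim\CN(0,1)$ and $\lambda<1$,
\[
\E\,e^{\Delta^0/4}\le\bigl[(4/3)^{m_2}(2e^{1/4})^{m_r}\bigr]^n .
\]
Substitute \eqref{eq:S} into \eqref{eq:markov} and take expectations.
\end{IEEEproof}

\begin{thm}\label{thm:dmt}
For all $m_1,m_2,m_r\ge1$, all $r_{12},r_{21}\ge0$, and any block lengths
$n=n(P)\to\infty$, the CF strategy above achieves
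\[
d_{12}=d^\star_{12}(r_{12})\qquad\text{and}\qquad d_{21}=d^\star_{21}(r_{21})
\]
simultaneously. No strategy achieves a larger diversity gain in either direction.
\end{thm}

\begin{IEEEproof}
Put
\[
\ell=\frac{n(R_{12}+\log c)+4d^\star_{12}(0)\log P}{n-1},
\qquad\text{so that}\qquad\frac{\ell}{\log P}\to r_{12}.
\]
When $\log L>\ell$, the bound of Lemma~\ref{lem:err} is at most
$P^{-d^\star_{12}(0)}$. By \eqref{eq:out}, the average of $P_{e,12}$ over the random
code is therefore at most
\[
\Pr\{\log L\le\ell\}+P^{-d^\star_{12}(0)}\doteq P^{-d^\star_{12}(r_{12})}.
\]
The symmetric bound holds for $P_{e,21}$ with the same random code. By Markov's
inequality, for each $P$ some code has both $P_{e,12}$ and $P_{e,21}$ at most three
times their averages. Lemma~\ref{lem:conv} gives the converse.
\end{IEEEproof}

{\it Discussion:} The other direction enters the proof only through the known shift
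$G^rx_{2,t}$ in \eqref{eq:metric}. Estimates (a) and (b) are uniform over shifts,
which is why the two directions decouple.

The decoder has to differ from that of \cite{VH}. There, both terminals recover the
relay's description $\hat y$ before decoding. With independent Gaussian inputs, the
supported rate is $I(x_1;y_2,\hat y\mid x_r,x_2)$, and one of the compression
constraints is
\[
I(y_r;\hat y\mid x_r,x_2,y_2)\le I(x_r;y_1\mid x_1).
\]
Take one antenna at every node. On the event $|H^r|\le|H^r_{12}|$, which has
probability $\frac12$ and is independent of $H_{12}$, the right side is
$\log\bigl(1+\frac{P|H^r|^2}{1+P|H_{12}^r|^2}\bigr)\le1$. On that event, for any
quantizer, the chain rule and data processing give
\[
I(x_1;y_2,\hat y\mid x_r,x_2)
\le I(x_1;y_2\mid x_r,x_2)+I(y_r;\hat y\mid x_r,x_2,y_2)
\le\log(1+P|H_{12}|^2)+1 .
\]
For $0<r_{12}<1$, the outage exponent is thus at most $1-r_{12}$, whereas
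$d^\star_{12}(r_{12})=2(1-r_{12})$. The proof in \cite{VH} misses this because its
integer $l$, which bounds the quantization noise, is treated as a constant although
it depends on the channel and on $P$. It was already known that recovering the
description can shrink the two-way rate region \cite{NNC,ZV}.

\section{Conclusion}\label{sec:conc}

A relay that rounds its observations and maps its whole rounded past to random
symbols attains the cut-set DM-tradeoff of the full-duplex two-way relay channel in
both directions. It needs no CSI, and the block length may grow arbitrarily slowly.
Achievability rests on a Gaussian integral, a lattice sum and a union bound over one
time index. The cut-set lemma that gives the converse also yields, together with the
law of large numbers, the capacity scaling law for many half-duplex relays.

\end{document}
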